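# Sharp Sobolev inequalities for differential forms and symmetry of curl-curl ground states in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the best constant and all optimizers in the $L^2$ Sobolev inequality for $k$-forms on $\mathbb R^n$ modulo closed forms, for every sufficiently large $n$ and every degree $\frac{n-1}2\le k\le n-2$. The optimizer is cylindrically symmetric and unique up to the invariances of the problem. For $n=2k+1$ this settles the symmetry and uniqueness of ground states of the critical curl-curl equation in all large odd dimensions. The inequality is not conformally invariant, but we show that it has a conformally invariant relaxation which is exact on the optimizers. We also obtain a sharp Sobolev-curl inequality for divergence-free vector fields, and two-term asymptotics of the best constant in all degrees.

## 1. Introduction

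Let $n\ge3$ and $2^*:=\frac{2n}{n-2}$. By the theorem of Aubin [1] and Talenti [19], the best constant $S$ in the inequality $|\nabla\varphi|_2^2\ge S|\varphi|_{2^*}^2$ on $\mathbb R^n$ is attained at $(1+|x|^2)^{-(n-2)/2}$. Here $|\cdot|_p$ is the norm of $L^p(\mathbb R^n)$. We are interested in the same question for differential forms, where rearrangements are not available.

For $1\le k\le n-2$ put
$$
\mathcal D^k:=\{u\in L^{2^*}(\mathbb R^n,\textstyle\bigwedge^k):du\in L^2\},\qquad \mathcal W:=\{w\in\mathcal D^k:dw=0\},
$$
and let $S_{n,k}$ be the best constant in
$$
|du|_2^2\ge S_{n,k}\inf_{w\in\mathcal W}|u+w|_{2^*}^2,\qquad u\in\mathcal D^k. \tag{1.1}
$$
It is positive, see e.g. [20]. With $\delta$ denoting the formal adjoint of $d$, the Euler-Lagrange equation is
$$
\delta du=|u|^{2^*-2}u\quad\text{in }\mathbb R^n. \tag{1.2}
$$
A *ground state* is a nontrivial solution in $\mathcal D^k$ with the least energy $\frac12|du|_2^2-\frac1{2^*}|u|_{2^*}^{2^*}$. If $n=2k+1$, then $\operatorname{curl}:=*d$ acts on $k$-forms and $\delta d=\operatorname{curl}^*\operatorname{curl}$. In particular, for $n=3$ equation (1.2) is the nonlinear Maxwell equation $\nabla\times\nabla\times u=|u|^4u$.

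For $n=3$, Mederski and Szulkin proved that ground states exist [16], and they extended this to the $p$-curl operator for all $1<p<3$ in [17]. The case $p=3/2$ is due to Frank and Loss [10]. The value of the best constant and the symmetry of the optimizers were left open, see [16, Section 7]. In particular, it is asked in [17] whether an optimizer can have the form $g(|(x_1,x_2)|,x_3)(-x_2,x_1,0)$.

Later progress on sharp constants concerns mainly the conformally invariant exponent $p=3/2$. The Loss-Yau fields are not optimal [21, 3]. Mederski [15] classified the optimizers within two cylindrical classes, leaving open whether they are global ones. Wang and Zhang [22] proved the sharp inequality in which the right-hand side is the helicity. That inequality does not determine $S_{n,k}$.

Write $x=(y,z)\in\mathbb R^{k+1}\times\mathbb R^{n-k-1}$ and let $\tau:=i_y(dy_1\wedge\dots\wedge dy_{k+1})$, where $i$ is the interior product. We call
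$$
u=f(|y|,z)\,\tau/|y|
$$
a *toroidal* form. For $n=3$ these are the fields mentioned above. A toroidal form satisfies $\delta u=\delta(|u|^{2^*-2}u)=0$, so the infimum in (1.1) is attained at $w=0$. Consequently
$$
S_{n,k}\le T_{n,k}:=\inf_{f=f(|y|,z)}\frac{\int_{\mathbb R^n}\big(|\nabla f|^2+k|y|^{-2}f^2\big)\,dx}{|f|_{2^*}^2},
$$
the infimum being over nonzero $f\in\dot H^1$. This is a scalar problem of Hardy-Sobolev-Maz'ya type, cf. [14]. Our main result is the following.

**Theorem 1.1.** *There is $n_0$ such that the following holds if $n\ge n_0$ and $\frac{n-1}2\le k\le n-2$.*

*(a) $S_{n,k}=T_{n,k}$.*

*(b) Equation (1.2) has a solution*
$$
U(x)=(1+|x|^2)^{-n/2}\,\Psi\Big(\frac{2|y|}{1+|x|^2}\Big)\,\tau ,
$$
*where $\Psi$ is positive and bounded on $(0,1)$. Equality holds in (1.1) if and only if $u=c\,\Phi^*U+w$, where $c\in\mathbb R$, $w\in\mathcal W$ and $\Phi(x)=tRx+x_0$ with $t>0$, $R\in O(n)$, $x_0\in\mathbb R^n$.*

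*(c) The ground states of (1.2) are exactly the forms $t^{\frac{n-2}2-k}\Phi^*U$.*

The profile $\Psi$ comes from the ordinary differential equation (3.1). Part (a) of the next result is the dual form of Theorem 1.1, in the sense used for $n=3$ in [15].

**Corollary 1.2.** *Let $n\ge n_0$.*

*(a) Let $1\le l\le\frac{n-1}2$ and $k=n-1-l$. Every $l$-form $A\in L^2$ with $\delta A=0$ satisfies*
$$
|dA|_{2n/(n+2)}^2\ge T_{n,k}|A|_2^2 .
$$
*Equality holds if and only if $A=c\,\Phi^*(*dU)$.*

*(b) If $\frac n2+1\le k\le n-2$, then $T_{n,k}$ is also the best constant in $|\nabla u|_2^2\ge T_{n,k}|u|_{2^*}^2$ for $k$-forms $u\in\dot H^1$ with $\delta u=0$.*

For $l=1$, part (a) is the sharp Sobolev-curl inequality with $p=\frac{2n}{n+2}$ for divergence-free vector fields, and its optimizers are axisymmetric.

The best constant changes its behaviour at the middle degree.

**Theorem 1.3.** *Uniformly in $1\le k\le n-2$,*
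$$
\frac{S_{n,k}}S=1+\frac4n\min\Big\{1,\frac{2k}n\Big\}+o\Big(\frac1n\Big)\quad\text{as }n\to\infty .
$$

We do not compute $n_0$, and the case $n=3$ remains open. Nor do we identify the optimizers for $k<\frac{n-1}2$.

The proof of Theorem 1.1 has three ingredients. First, on coclosed forms $\delta d$ agrees with Branson's conformally covariant operator [4]. This gives an unconstrained, rotation invariant problem on $\mathbb S^n$. Second, the modulus of an almost optimal form is close to an Aubin-Talenti function. Here we adapt the second variation argument of Frank and Lieb [9] and use the stability theorem of Dolbeault, Esteban, Figalli, Frank and Loss [7]. Third, we carry out a local analysis in the spirit of Bianchi and Egnell [2]. Its difficulty is that the lowest eigenspace is $\bigwedge^{k+1}\mathbb R^{n+1}$, and all its elements are almost optimal. We single out the decomposable ones by means of the one-particle density matrix, a device from the theory of fermions [5].

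Section 2 contains the setting and the passage to the sphere. In Section 3 we construct $U$ and a family of comparison forms, and in Section 4 we study almost optimal forms. Theorem 1.1 is proved in Section 5 and the other two results in Section 6. Two lemmas are proved in the appendices.

## 2. Functional setting and preliminaries

From now on the measures on $\mathbb R^n$ and on $\mathbb S^n$ are divided by the volume of $\mathbb S^n$. This multiplies all best constants by the same factor and gives $S=\frac{n(n-2)}4$. We put
$$
N:=n+1,\quad m:=k+1,\quad j:=n-k,\quad \sigma:=k-\tfrac n2,\quad q:=\tfrac{2n}{n+2},\quad \varepsilon:=\tfrac4n,\quad \Lambda:=S+n .
$$
All Laplacians are nonnegative. Norms on $\mathbb S^n$ are denoted by $\|\cdot\|_p$, with $\|\cdot\|:=\|\cdot\|_2$. We write $\langle\cdot,\cdot\rangle$ for the pointwise scalar product and $(\cdot,\cdot)$ for its integral.

The symbols $O$ and $o$ refer to an arbitrary sequence $n\to\infty$, along which $k$ and all other objects may vary. On $\mathbb S^n$ we write $f=O_*(\eta)$ if $\|f\|_p=O(\eta)$ for each fixed $p<\infty$, and we define $o_*(\eta)$ likewise. If $f=O_*(\eta)$ and $f/\eta\to0$ in measure, then $f=o_*(\eta)$. By the dimension-free reverse Hölder inequality [8],
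$$
f=O_*(\|f\|)\quad\text{for polynomials $f$ of bounded degree.} \tag{2.1}
$$
Minkowski's inequality extends this to polynomials with values in any Euclidean space.

The main theorem of [7] states that $|\nabla\varphi|_2^2-S|\varphi|_{2^*}^2\ge\frac cn\inf_b|\nabla(\varphi-b)|_2^2$. Here $c>0$ is absolute and $b$ runs over all multiples, translates and dilates of the Aubin-Talenti function. Hence, with another absolute constant,
$$
|\nabla\varphi|_2^2-S|\varphi|_{2^*}^2\ge cn\inf_b|\varphi-b|_{2^*}^2,\qquad\varphi\in\dot H^1(\mathbb R^n). \tag{2.2}
$$

Each class $u+\mathcal W$ contains one form $u_0\in\dot H^1$ with $\delta u_0=0$, and $|\nabla u_0|_2=|du|_2$. It also contains one form of least $L^{2^*}$-norm, which we call *minimal*. A form $u$ is minimal if and only if $\delta(|u|^{2^*-2}u)=0$. These facts follow from convexity and the Hodge decomposition [20].

We recall the spectrum of the Hodge Laplacian $\Delta=\nabla^*\nabla+kj$ on $k$-forms on $\mathbb S^n$, see [11, 13]. For each $i\ge0$, called the *level*, there is a coexact eigenspace with eigenvalue $(m+i)(j+i)$ and an exact one with eigenvalue $(k+i)(j+1+i)$. Eigenforms of level $i$ are restrictions of forms with polynomial coefficients of degree at most $i+1$. Conversely, the restriction of a form with coefficients of degree at most $i$ has no components of level greater than $i$.

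The exact forms of level $0$ are the restrictions of constant $k$-forms. The coexact forms of level $0$ are
$$
\hat v(X):=\sqrt{N/m}\;i_Xv,\qquad X\in\mathbb S^n,\quad v\in\textstyle\bigwedge^m\mathbb R^N,
$$
and $\|\hat v\|=|v|$. We denote the orthogonal projection onto them by $P_0$.

Let $\Lambda_i:=\Lambda+i(N+i)$ and
$$
L_0:=\Lambda^{-1}\big(\Delta+\sigma(\sigma+1)\big)=1+\Lambda^{-1}(\nabla^*\nabla-j).
$$
At level $i$ this operator equals $\Lambda_i/\Lambda$ on coexact forms and $(\Lambda_i+2\sigma)/\Lambda$ on exact forms. Note that $\Lambda_1/\Lambda=1+\varepsilon$.

For the rest of this section let $\frac{n-1}2\le k\le n-2$. Define $L$ to be $1+\varepsilon$ on the exact forms of level $0$, and $L_0$ on all other eigenspaces. Put $K:=L^{-1}$. Then $L\ge L_0$, the kernel of $L-1$ is the range of $P_0$, and all other eigenvalues of $L$ are at least $1+\varepsilon-1/\Lambda$.

Let $\lambda(x):=2/(1+|x|^2)$ and let $\pi(x):=(\lambda x,1-\lambda)$ be the inverse stereographic projection. We lift forms $u\in L^{2^*}$ and $J\in L^q$ to forms $\tilde u$ and $B$ on $\mathbb S^n$ by
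$$
u=\lambda^{-1-\sigma}\pi^*\tilde u,\qquad J=\lambda^{1-\sigma}\pi^*B. \tag{2.3}
$$
Then $|u|_{2^*}=\|\tilde u\|_{2^*}$, $|J|_q=\|B\|_q$ and $(J,u)=(B,\tilde u)$. The following lemma is proved in Appendix A.

**Lemma 2.1.** *(a) If $\delta J=0$, then $\Lambda(J,\Delta^{-1}J)\le(B,KB)$.*

*(b) If $\sigma\ge1$, $u\in\dot H^1$ and $\delta u=0$, then $|du|_2^2\ge\Lambda(\tilde u,L\tilde u)$.*

*(c) If $\delta J=0$ and $\delta B=0$, then $i_{\nabla X_N}B=0$.*

We split a form $h$ on $\mathbb S^n$ as $h=h_{\rm lo}+h_{\rm hi}$, where $h_{\rm lo}$ is its part of level at most $120$. Further, $h_{\rm lo}=h_0+h_1+h_2$, where $h_0=P_0h$, the part $h_1$ corresponds to the eigenvalues of $L$ in $(1,1+\frac32\varepsilon]$, and $h_2$ to the larger ones. By (2.1), $h_{\rm lo}=O_*(\|h_{\rm lo}\|)$.

The next lemma shows that the spectral gap of $L$ persists in the presence of a weight which is controlled only in the critical norm. It is proved in Appendix B.

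**Lemma 2.2.** *Suppose $V\ge1$ and $\int V^{n/2}=1+o(1)$, and put $[h]^2:=\int V^{-1}|h|^2$. Then $V=1+o_*(\varepsilon)$. If $[h]<\infty$, then $\|h\|_q=O([h])$,*
$$
[h]^2=(1+o(1))\big(\|h_{\rm lo}\|^2+[h_{\rm hi}]^2\big), \tag{2.4}
$$
$$
[h]^2-(h,Kh)\ge\varepsilon\Big(\tfrac12\|h_1\|^2+\tfrac32\|h_2\|^2+24[h_{\rm hi}]^2\Big)-o(\varepsilon)[h]^2 . \tag{2.5}
$$

## 3. The toroidal solution

In this section $\frac{n-1}2\le k\le n-2$, that is, $2\le j\le m$. Let $X'$ be the projection of $X\in\mathbb S^n$ onto the last $j$ coordinates, and put $s:=|X'|^2$ and $s_0:=j/N\le\frac12$. The distribution of $s$ has density proportional to $s^{j/2-1}(1-s)^{m/2-1}$. Hence
$$
s-s_0=o_*(1),\qquad s=O_*(s_0),\qquad(1-s)^{-1}=O_*(1).
$$
For a function $C=C(s)$ let
$$
\mathcal AC:=\Delta C+4sC'=-4s(1-s)C''-2\big(j-(N+2)s\big)C' .
$$
This operator is symmetric with respect to the measure $\mu$ on $\mathbb S^n$ with density $1-s$. Its quadratic form is $\int4s(1-s)C'^2\,d\mu$.

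**Lemma 3.1.** *For large $n$ there is a bounded positive solution on $(0,1)$ of*
$$
\mathcal AC+\Lambda C=\Lambda WC,\qquad W:=\Big(\frac Nm(1-s)C^2\Big)^{\frac2{n-2}}, \tag{3.1}
$$
*with $0\le-C'\le2C/(1-s)$. It satisfies $C=1+o_*(1)$, $W^{\pm1}=1+o_*(\varepsilon)$ and*
$$
\int_{\mathbb S^n}sC'=-(1+o(1))\frac j{2m}. \tag{3.2}
$$

*Proof.* We look for $g=-C'/C$. Put
$$
F:=\Lambda+\frac{\mathcal AC}C=\Lambda+4s(1-s)(g'-g^2)+2\big(j-(N+2)s\big)g .
$$
Then $F$ is a constant multiple of $W$ if and only if
$$
\mathcal G[g]:=F'+\frac2{n-2}\Big(\frac1{1-s}+2g\Big)F=0 .
$$
This second order equation has leading term $4s(1-s)g''$ and is affine in $g'$. Clearly $\mathcal G[0]>0$. With $t=1-s$ we compute
$$
t^2\,\mathcal G[1+1/t]=N\big(2(s_0-s)-t^2-\tfrac t2\big)+O(1)\le N\big(-1+\tfrac32t-t^2\big)+O(1)<0,
$$
uniformly on $(0,1)$.

By the method of lower and upper solutions [6], there is a solution between $0$ and $1+1/t$ on each compact subinterval. These solutions are locally bounded in $C^3$, so a subsequence converges to a solution with $0\le g\le1+1/t$ on $(0,1)$. It determines $C$ up to a positive factor. The function $C$ is bounded, and $(C/C(s_0))^{\pm1}=1+o_*(1)$.

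The bound on $C'$ makes the boundary terms vanish in the integrations by parts below. From $\int\mathcal AC\,d\mu=0$ we get $\int FC\,d\mu>0$, so $F$ is a positive multiple of $W$. We choose the factor in $C$ so that $F=\Lambda W$, which is (3.1). Now
$$
W^{\pm1}=C(s_0)^{\pm4/(n-2)}(1+o_*(\varepsilon))\quad\text{and}\quad\int(W-1)C\,d\mu=0 .
$$
Hence $C(s_0)\to1$, and the estimates of $C$ and $W$ follow.

Finally, $\mathcal As=2(N+2)s-2j$. Integrating $\int\mathcal As\,\mathcal AC\,d\mu$ by parts in both ways gives
$$
2(N+2)\int s(1-s)C'\,d\mu=\int s(1-s)(\mathcal AC)'\,d\mu .
$$
By (3.1),
$$
(\mathcal AC)'=\Lambda(W-1)C'+\frac{2\Lambda W}{n-2}\Big(2C'-\frac C{1-s}\Big)=n\Big(C'-\frac N{2m}+o_*(1)\Big).
$$
Thus $2\int sC'=\int sC'-\frac N{2m}s_0+o(s_0)$, which is (3.2). $\square$

Let $v_*:=dX_1\wedge\dots\wedge dX_m$ and $B_*:=WC\hat v_*$. Then $W=|C\hat v_*|^{2^*-2}=|B_*|^{2-q}$. The form on $\mathbb R^n$ whose lift is $C\hat v_*$ is the toroidal form
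$$
u_*=\sqrt{N/m}\;\lambda^{n/2}\,C(1-\lambda^2|y|^2)\,\tau .
$$
Its coefficients are multiples of $\lambda^{(n-2)/2}(CX_a)\circ\pi$ with $a\le m$, and
$$
(\Delta+S)(CX_a)=(\mathcal AC+\Lambda C)X_a=\Lambda WCX_a .
$$
Here and below, the bound on $C'$ shows that such identities hold weakly across $\{s=0\}$ and $\{s=1\}$. By the covariance of the conformal Laplacian, $\delta du_*=\Delta u_*=\Lambda|u_*|^{2^*-2}u_*$. So $U:=\Lambda^{(n-2)/4}u_*$ solves (1.2), and
$$
T_*:=\frac{|du_*|_2^2}{|u_*|_{2^*}^2}=\Lambda\|C\hat v_*\|_{2^*}^{2^*-2}=\Lambda+o(n),\qquad\frac{(B_*,KB_*)}{\|B_*\|_q^2}=\frac\Lambda{T_*}. \tag{3.3}
$$
In particular, $S_{n,k}\le T_{n,k}\le T_*$.

Next let $v\in\bigwedge^m\mathbb R^N$ with $|v|=1$. Its density matrix $P_{ab}:=\langle i_{e_a}v,i_{e_b}v\rangle$ satisfies $0\le P\le1$ and $\operatorname{tr}P=m$. Therefore $|\hat v|^2=\frac Nm\langle X,PX\rangle=1+o_*(1)$. We call $v$ *ordered* if $P$ is diagonal with entries $p_1\ge\dots\ge p_N$. This can be achieved by an orthogonal transformation. For an ordered $v$ let
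$$
\mathcal Nv:=\sum_{a>m}dX_a\wedge i_{e_a}v,\qquad\nu:=\langle\mathcal Nv,v\rangle=\sum_{a>m}p_a=\sum_{a\le m}(1-p_a),\qquad\beta^2:=\frac\nu{2m^2}.
$$
Then $\beta=0$ only for $v=\pm v_*$. If $P_*$ is the density matrix of $v_*$, then
$$
\operatorname{tr}(P-P_*)^2\le(1-p_m)\nu+p_{m+1}\nu\le\nu. \tag{3.4}
$$

We attach the profile $C$ to $v$ by setting $B_v:=L(C\hat v)$. It is essential that all errors in the next lemma are proportional to powers of $\beta$.

**Lemma 3.2.** *Let $v$ be ordered. Then $|B_v|$ is an even function and:*

*(a) $B_v=WC\hat v+r_v$, where $r_v=O_*(\varepsilon^{3/2}\beta)$.*

*(b) $(W^{-1}r_v,B_v)=(4+o(1))\varepsilon\beta^2$.*

*(c) $\phi_v:=|B_v|-|B_*|$ satisfies $\phi_v=O_*(\beta)$ and $\|\phi_v\|\le(1+o(1))\beta$.*

*(d) $\|P_0B_v-M\hat v\|=o(\beta)$, where $M:=\frac Nm\int(1-s)C=1+o(1)$.*

*Proof.* The antipodal map multiplies $C\hat v$ by $(-1)^{k+1}$ and the exact forms of level $0$ by $(-1)^k$. Hence $B_v=L_0(C\hat v)$ and $|B_v|$ is even.

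(a) Let $\iota^*$ denote restriction to $\mathbb S^n$. We have $\nabla_Y(i_Xv)=\iota^*(i_Yv)$ and $\nabla s=2(X'-sX)$. So (3.1) gives $B_v=WC\hat v+r_v$ with
$$
r_v=-\frac4\Lambda\sqrt{\frac Nm}\;C'\,\iota^*(i_{X'}v).
$$
Since $\|i_{X'}v\|^2=\nu/N$, the estimate follows from (2.1).

(b) The mean of $\langle i_{X'}v,i_Xv\rangle$ over a level set of $s$ is $s\nu/j$. By (3.2),
$$
(r_v,C\hat v)=-\frac{4N\nu}{\Lambda mj}\int sCC'=(1+o(1))\frac{2N\nu}{\Lambda m^2}=(4+o(1))\varepsilon\beta^2 .
$$
The remaining term $\int W^{-1}|r_v|^2$ is $O(\varepsilon^3\beta^2)$.

(c) Let $\psi:=\frac N{2m}\langle X,(P-P_*)X\rangle$. The matrix $P-P_*$ is traceless, so by (3.4)
$$
\|\psi\|^2=\frac{N^2}{4m^2}\cdot\frac{2\operatorname{tr}(P-P_*)^2}{N(N+2)}\le\beta^2 .
$$
Since $|\hat v|-|\hat v_*|=2\psi/(|\hat v|+|\hat v_*|)$ and $|\hat v_*|^{-1}=O_*(1)$, we obtain $\phi_v=\psi+o_*(\beta)$.

(d) For $v'\in\bigwedge^m\mathbb R^N$, averaging over the level sets of $s$ gives
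$$
(B_v,\hat v')=(C\hat v,\hat v')=M\langle v,v'\rangle+\frac{N^2}{jm^2}\langle\mathcal Nv,v'\rangle\int(s-s_0)C .
$$
As $\Delta s=2N(s-s_0)$, the last integral equals $\frac2N\int s(1-s)C'=O(j/N^2)$. Moreover $|\mathcal Nv|^2\le j\nu$. Hence $\|P_0B_v-M\hat v\|=O(\varepsilon^{1/2}\beta)$. $\square$

## 4. Almost optimal forms

Here $1\le k\le n-2$ is arbitrary and $\gamma:=\min\{1,2k/n\}$.

**Lemma 4.1.** *Uniformly for $k$-forms $u\in\dot H^1$ with $\delta u=0$,*
$$
|\nabla u|_2^2\ge\big(S+\gamma n-o(n)\big)|u|_{2^*}^2+\tfrac12\Big(\big|\nabla|u|\big|_2^2-S|u|_{2^*}^2\Big).
$$

*Proof.* For any $u\in\dot H^1$ write $u=\varphi a$ with $\varphi=|u|$. Put
$$
G:=|\nabla\varphi|_2^2,\qquad H:=\int_{\{u\ne0\}}\varphi^2|\nabla a|^2=|\nabla u|_2^2-G,\qquad E(u):=\tfrac12G+H+\sqrt\varepsilon\,|\delta u|_2^2 .
$$
Since $\varepsilon S=n-2$, it suffices to prove, without any constraint on $u$, that
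$$
E(u)\ge\big(\tfrac12+\gamma\varepsilon-o(\varepsilon)\big)S|u|_{2^*}^2. \tag{4.1}
$$

Fix a ball $\Omega$ and $p\in[2+\varepsilon,2^*)$. On $\{u\ne0\}$ we have $\varphi\nabla a=(1-a\otimes a)\nabla u$. Hence $H$ is weakly lower semicontinuous on $H_0^1(\Omega)$, and so is $E=\frac12|\nabla u|_2^2+\frac12H+\sqrt\varepsilon|\delta u|_2^2$. Therefore $E(u)/|u|_p^2$ has a minimizer there. We shall show that this minimizer satisfies
$$
E(u)\ge\big(\tfrac12+\gamma\varepsilon-o(\varepsilon)\big)G, \tag{4.2}
$$
uniformly in $\Omega$ and $p$. Then (4.1) follows from the inequalities of Sobolev and Hölder, on letting $p\to2^*$ for fixed $n$ and using density. In proving (4.2) we may assume that $H\le\varepsilon G$ and $|\delta u|_2^2\le\sqrt\varepsilon G$. Then $|du|_2^2=G+o(G)$.

By Hersch's lemma [12], see also [9], after a translation, a dilation and a multiplication by a constant we have $|u|_p=1$ and $\int|u|^p\pi_b=0$ for $b=1,\dots,N$. For positive $\chi$, the expression $E(\chi u)$ is a quadratic form $Q(\chi)$. Testing the minimality with $\chi=1+t\pi_b$ gives
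$$
Q(\pi_b)\ge(p-1)E(u)\int|u|^p\pi_b^2 .
$$
We sum over $b$, using $\sum\pi_b^2=1$ and $\sum\nabla\pi_b\otimes\nabla\pi_b=\lambda^2\,\mathrm{Id}$, and obtain
$$
(p-2)E(u)\le\big(\tfrac n2+\sqrt\varepsilon\,k\big)|\lambda\varphi|_2^2 .
$$
Thus $G\le(1+o(1))S|\lambda\varphi|_2^2$.

Let $\xi:=\lambda x$. Then $\nabla\xi=\lambda\,\mathrm{Id}-\xi\otimes\xi$ and $2\lambda=\lambda^2+|\xi|^2$. An integration by parts gives
$$
\big|\nabla\varphi+\tfrac{n-2}2\xi\varphi\big|_2^2=G-S|\lambda\varphi|_2^2=o(G). \tag{4.3}
$$
So each of $|\lambda\varphi|_2^2$, $|\xi\varphi|_2^2$ and $\int\lambda\varphi^2$ equals $(4+o(1))G/n^2$. By Cartan's formula in the form (A.1),
$$
(du,\xi\wedge u)+(\delta u,i_\xi u)=\sigma\int\lambda\varphi^2+O\big(|\xi\varphi|_2^2\big).
$$
With $\theta:=2k/n$, this and (4.3) imply
$$
(du,d\varphi\wedge a)=(1-\theta)G+o(G). \tag{4.4}
$$

Put $D:=|i_{\nabla\varphi}a|_2^2$, so that $|d\varphi\wedge a|_2^2=G-D$. From (4.4), the Cauchy-Schwarz inequality and $|\delta u|_2^2=o(G)$ we get
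$$
D\le\theta(2-\theta)G+o(G),\qquad|\varphi\,da|_2^2=2\theta G-D+o(G),\qquad|\varphi\,\delta a|_2^2=D+o(G).
$$
Now we use the pointwise inequality [11]
$$
|\nabla a|^2\ge\frac{|da|^2}{k+1}+\frac{|\delta a|^2}{n-k+1}.
$$
If $\theta\ge1$, it gives $H\ge(2\theta-o(1))G/(k+1)=(\varepsilon-o(\varepsilon))G$. If $\theta<1$ stays away from $0$, it gives
$$
H\ge\frac2n\Big(\frac{2\theta G-D}\theta+\frac D{2-\theta}-o(G)\Big)\ge(\theta\varepsilon-o(\varepsilon))G,
$$
because the middle expression decreases in $D$. If $\theta\to0$, then (4.2) is trivial. $\square$

## 5. Proof of Theorem 1.1

Let $\frac{n-1}2\le k\le n-2$. We first prove a rigidity statement on the sphere. No differential constraint is imposed in it.

**Lemma 5.1.** *Suppose that $\big\||B|-1\big\|_q=o(1)$, $\int X|B|=0$ and*
$$
(B,KB)\ge\frac\Lambda{T_*}\|B\|_q^2. \tag{5.1}
$$
*Then for large $n$ the form $B$ is a multiple of $R^*B_*$ for some $R\in O(N)$.*

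*Proof.* We use Lemma 2.2 with $V:=\max\{1,|B|,|B_*|\}^{2-q}$. This weight is admissible since $(2-q)\frac n2=q$.

By (5.1) and (3.3),
$$
[B]^2\le\int|B|^q\le(B,KB)+o(\varepsilon).
$$
So (2.4) and (2.5) give $[B-P_0B]=o(1)$ and $P_0B=(1+o(1))\hat v$ with $|v|=1$. After an orthogonal transformation $v$ is ordered. After multiplying $B$ by a constant tending to $1$, and redefining $V$ accordingly, we have $P_0B=M\hat v$. These operations preserve the hypotheses. Put
$$
h:=B-B_v,\qquad\phi:=|B|-|B_*|,\qquad\eta^2:=[h]^2+\beta^2 .
$$
By Lemma 3.2, $[h]=o(1)$ and $\|h_0\|=o(\beta)$. We shall show that $\eta=0$.

*Claim 1.* $\ [h]^2-(h,Kh)+4\varepsilon\beta^2\le\varepsilon[\phi]^2+o(\varepsilon)\eta^2$.

Let $I(B):=\frac2q\int|B|^q-(B,KB)$. The maximum of $I$ on the ray through $B$ is a decreasing function of $(B,KB)/\|B\|_q^2$. On the ray through $B_*$ the maximum is attained at $B_*$. Hence (5.1) and (3.3) yield $I(B)\le I(B_*)$.

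Since $KB_v=W^{-1}(B_v-r_v)$ and $KB_*=W^{-1}B_*$, we have the identity
$$
I(B)-I(B_*)=\int\mathcal R-(h,Kh)+(W^{-1}r_v,B_v+2h), \tag{5.2}
$$
where
$$
\mathcal R:=\tfrac2q\big(|B|^q-|B_*|^q\big)-W^{-1}\big(|B|^2-|h|^2-|B_*|^2\big).
$$
The function $\mathcal R$ is integrable because $|B|^2-|h|^2=\langle B_v,B_v+2h\rangle$. By Lemma 3.2(a),(b), the last term in (5.2) is $4\varepsilon\beta^2+o(\varepsilon)\eta^2$.

Recall that $W^{-1}=|B_*|^{q-2}$. Taylor's formula for $t\mapsto t^q$ at $|B_*|$ gives
$$
\begin{aligned}
\mathcal R&\ge(q-1)V^{-1}\phi^2+W^{-1}(|h|^2-\phi^2)\\
&=V^{-1}|h|^2-(2-q)V^{-1}\phi^2-(W^{-1}-V^{-1})(\phi^2-|h|^2).
\end{aligned}
$$
Here $2-q\le\varepsilon$ and $0\le W^{-1}-V^{-1}=o_*(\varepsilon)$. Since $|\phi|\le|h|+|\phi_v|$, we also have $\phi^2-|h|^2\le2|h||\phi_v|+\phi_v^2$. By Lemma 3.2(c), Hölder's inequality and $\|h\|_{4/3}\le\|h\|_q=O([h])$,
$$
\int\mathcal R\ge[h]^2-\varepsilon[\phi]^2-o(\varepsilon)\eta^2 .
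$$
This proves Claim 1.

*Claim 2.* $\ [\phi]\le\beta+\|h_2\|+[h_{\rm hi}]+o(\eta)$.

We have $B_v=\hat v+o_*(1)$ and $|\hat v|=1+o_*(1)$. So if $g\to0$ in measure, then
$$
\big||B_v+g|-|B_v|-\langle\hat v,g\rangle\big|\le o_*(1)\,|g|. \tag{5.3}
$$
Indeed, the left-hand side divided by $|g|$ is at most $1+|\hat v|$ and tends to $0$ in measure.

Let $\zeta:=\langle\hat v,h_{\rm lo}\rangle$. From (5.3) with $g=h_{\rm lo}$ and Lemma 3.2(c),
$$
[\phi]\le\beta+\|\zeta\|+[h_{\rm hi}]+o(\eta).
$$
The function $\zeta$ is a polynomial of bounded degree. We expand it in spherical harmonics, $\zeta=\sum_i\zeta_i$. First, $\zeta_0=(\hat v,h_0)=o(\beta)$.

Next, let $Y$ be a linear function with $\|Y\|=1$. Then $\int Y|B|=\int Y|B_v|=0$, and $Y\hat v$ has no components of level greater than $2$. So (5.3) with $g=h$ gives
$$
\int Y\zeta=(Y\hat v,h)=o(1)\|h\|_{4/3}=o(\eta).
$$
Thus $\|\zeta_1\|=o(\eta)$.

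Finally, let $i\ge2$ and $\ell_i:=1+i(i+n-1)/\Lambda\ge1+(2-o(1))\varepsilon$. Then
$$
(\ell_i-L_0)(\zeta_i\hat v)=\frac2\Lambda\nabla_{\nabla\zeta_i}\hat v .
$$
The right-hand side has norm $O(\varepsilon^{3/2})\|\zeta_i\|$, because $|\nabla_Y\hat v|\le\sqrt2\,|Y|$ for tangent vectors $Y$ and $\|\nabla\zeta_i\|=O(\sqrt n)\|\zeta_i\|$. On the eigenspaces which contain $h_0+h_1$ we have $\ell_i-L_0\ge\varepsilon/3$. Therefore $(\zeta_i\hat v,h_0+h_1)=o(\eta)\|\zeta_i\|$. For $\zeta':=\sum_{i\ge2}\zeta_i$ it follows that
$$
\|\zeta'\|^2=(\zeta'\hat v,h_{\rm lo})\le\|\zeta'\|\big(\|h_2\|+o(\eta)\big),
$$
where we used $\|\zeta'\hat v\|=(1+o(1))\|\zeta'\|$. This proves Claim 2.

Put $Z:=4\beta^2+\frac32\|h_2\|^2+24[h_{\rm hi}]^2$. By (2.5), the two claims and the Cauchy-Schwarz inequality,
$$
\tfrac12\|h_1\|^2+Z\le[\phi]^2+o(\eta^2)\le\Big(\frac14+\frac23+\frac1{24}\Big)Z+o(\eta^2)=\frac{23}{24}Z+o(\eta^2).
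$$
In view of (2.4) and $\|h_0\|=o(\beta)$, this means $\eta^2=o(\eta^2)$. So for large $n$ we have $\eta=0$, that is, $v=\pm v_*$ and $B=\pm B_*$. $\square$

*Proof of Theorem 1.1.* Let $u\in\mathcal D^k$ be minimal with $|u|_{2^*}=1$ and $|du|_2^2\le T_*$. We claim that for large $n$ it is a multiple of some $\Phi^*U$. Since the sequence of $(n,k,u)$ is arbitrary, the threshold $n_0$ then does not depend on $k$ or $u$.

Let $u_0\in u+\mathcal W$ be the coclosed representative. Then $|u_0|_{2^*}\ge1$ and $|\nabla u_0|_2^2\le\Lambda+o(n)$. As $\gamma\ge1-1/n$, Lemma 4.1 gives
$$
|u_0|_{2^*}=1+o(1),\qquad\big|\nabla|u_0|\big|_2^2-S|u_0|_{2^*}^2=o(n).
$$
By minimality $|u+u_0|_{2^*}\ge2$, so Clarkson's inequality yields $|u-u_0|_{2^*}=o(1)$. Hence, by (2.2), after a translation and a dilation we have $\big\||\tilde u|-1\big\|_{2^*}=o(1)$.

Let $J:=|u|^{2^*-2}u$ and let $B$ be its lift (2.3). Then $\|B\|_q=1$ and
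$$
\|B\|_1=\int_{\mathbb R^n}|J|\lambda^{(n-2)/2}=1-o(1).
$$
We maximize this integral over all translations and norm preserving dilations of $u$. The maximum is attained, because the integral tends to $0$ when the parameters leave compact sets. Differentiating at the maximum gives $\int X|B|=0$. We still have $\big\||B|+1\big\|_q\ge2-o(1)$, so $\big\||B|-1\big\|_q=o(1)$ by Clarkson's inequality.

Since $u$ is minimal, $\delta J=0$ and $(J,u_0)=(J,u)=1$. By Lemma 2.1(a),
$$
(B,KB)\ge\Lambda(J,\Delta^{-1}J)\ge\Lambda\frac{(J,u_0)^2}{|\nabla u_0|_2^2}\ge\frac\Lambda{T_*}.
$$
According to Lemma 5.1, $B$ is a multiple of $R^*B_*$ with $R\in O(N)$.

It remains to see that $R$ can be taken in $O(n)$. Since $\delta B_*=0$, Lemma 2.1(c) gives $i_{e_N}i_X(R^*v_*)=0$ for all $X$. Hence $i_{e_N}R^*v_*=0$, so $R^*v_*$ is a decomposable unit $m$-form on $\mathbb R^n$. The form $R^*B_*$ depends only on $R^*v_*$, so we may replace $R$ by an element of $O(n)$. Then $u$ is a multiple of $R^*u_*$, as claimed.

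It follows that $S_{n,k}=T_*$, and hence $S_{n,k}=T_{n,k}$. This proves (a) and (b).

A nontrivial solution $u$ of (1.2) is minimal and satisfies $|du|_2^2=|u|_{2^*}^{2^*}$. Its energy is therefore $\frac1n\big(|du|_2^2/|u|_{2^*}^2\big)^{n/2}$. So the ground states are those solutions for which equality holds in (1.1), and (c) follows from (b). $\square$

## 6. Proofs of Corollary 1.2 and Theorem 1.3

*Proof of Corollary 1.2.* (a) We may assume $dA\in L^q$. The form $*A$ is closed, so $*A=du$ for a minimal $u\in\mathcal D^k$. Then
$$
|A|_2^2=(\delta du,u)\le|dA|_q|u|_{2^*}\le T_{n,k}^{-1/2}|dA|_q|A|_2 .
$$
The integration by parts is justified by cutting off and mollifying $u$. Equality forces $u=c\,\Phi^*U$. Conversely, for such $u$ both inequalities are equalities by (1.2).

(b) Suppose $\delta u=0$, $|u|_{2^*}=1$ and $|\nabla u|_2^2\le T_*$. We normalize the lift $B$ of $|u|^{2^*-2}u$ as in the preceding proof, with $u_0=u$. By Lemma 2.1(b),
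$$
(B,KB)\ge\frac{(B,\tilde u)^2}{(\tilde u,L\tilde u)}\ge\frac\Lambda{|\nabla u|_2^2}\ge\frac\Lambda{T_*}.
$$
After increasing $n_0$ if necessary, Lemma 5.1 and (3.3) give $(B,KB)=\Lambda/T_*$. Hence $|\nabla u|_2^2=T_*$, and this value is attained by a multiple of $U$. $\square$

*Proof of Theorem 1.3.* We must show that $S_{n,k}=S+\gamma n+o(n)$. The lower bound follows from Lemma 4.1 applied to coclosed representatives. For $k\ge\frac{n-1}2$ the upper bound is (3.3).

For smaller $k$ let $\omega:=dx_1\wedge\dots\wedge dx_k$ and $u:=-\delta(\lambda^{n/2}x\wedge\omega)$. Componentwise we have $u=\lambda^{(n-2)/2}\,\Theta\circ\pi$, where
$$
\Theta(X)=j(1-X_N)\,\omega-\tfrac n2(1-X_N^2)\,\omega+\tfrac n2\,\bar X\wedge i_{\bar X}\omega,\qquad\bar X:=(X_1,\dots,X_n).
$$
The spherical harmonic components of $\Theta$ satisfy
$$
\|\Theta_0\|^2=\tfrac14j^2+O(n),\qquad\|\Theta_1\|^2=O(n),\qquad\|\Theta_2\|^2=\tfrac14kj+O(n).
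$$
The form $J:=\Delta u$ is coclosed and equals $\lambda^{(n+2)/2}\sum_i\mu_i\Theta_i\circ\pi$, where $\mu_i=S+i(i+n-1)$. Since $|du|_2^2=(J,u)\le|J|_q|u+w|_{2^*}$ for all $w\in\mathcal W$,
$$
S_{n,k}\le\frac{|J|_q^2}{(J,u)}\le\frac{\sum_i\mu_i^2\|\Theta_i\|^2}{\sum_i\mu_i\|\Theta_i\|^2}=S+2k+o(n).\qquad\square
$$

## Appendix A. Conformal covariance

For a gradient field $\xi$ on $\mathbb R^n$ or $\mathbb S^n$, Cartan's formula for the Lie derivative gives
$$
(du,\xi\wedge u)+(\delta u,i_\xi u)=\int\Big(\sum_{a,b}\nabla_a\xi_b\,\langle i_{e_a}u,i_{e_b}u\rangle-\tfrac12|u|^2\operatorname{div}\xi\Big), \tag{A.1}
$$
where $(e_a)$ is an orthonormal frame. We use it to verify the case of Branson's covariance [4] which we need.

*Proof of Lemma 2.1.* Let $\Upsilon:=-\nabla\log(1-X_N)$ on $\mathbb S^n$, so that $\nabla\Upsilon=\Upsilon\otimes\Upsilon+\frac12(1-|\Upsilon|^2)\,\mathrm{Id}$. By Hardy's inequality, $u\mapsto\tilde u$ is an isomorphism from $\dot H^1(\mathbb R^n)$ to $H^1(\mathbb S^n)$, and $|\Upsilon|\tilde u\in L^2$. The rules for a conformal change of the metric give
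$$
|du|_2=\|d\tilde u+(1+\sigma)\Upsilon\wedge\tilde u\|,\qquad|\delta u|_2=\|\delta\tilde u-(1-\sigma)i_\Upsilon\tilde u\| .
$$
In the same way, $\delta J=0$ becomes $\delta B+(1+\sigma)i_\Upsilon B=0$ away from the pole. Since $\sigma\ne-1$, this proves (c).

By (A.1),
$$
2(d\tilde u,\Upsilon\wedge\tilde u)+(1+\sigma)\|\Upsilon\wedge\tilde u\|^2=\sigma\|\tilde u\|^2-\Gamma,\qquad\Gamma:=2(\delta\tilde u,i_\Upsilon\tilde u)-(1-\sigma)\|i_\Upsilon\tilde u\|^2 .
$$
Therefore
$$
|du|_2^2=\|d\tilde u\|^2+\sigma(\sigma+1)\|\tilde u\|^2-(1+\sigma)\Gamma,\qquad|\delta u|_2^2=\|\delta\tilde u\|^2-(1-\sigma)\Gamma. \tag{A.2}
$$

Let $\sigma\ne1$ and $c:=\frac{\sigma+1}{\sigma-1}$. By (A.2),
$$
|du|_2^2+c|\delta u|_2^2=(\tilde u,\mathcal B\tilde u),\qquad\mathcal B:=\delta d+c\,d\delta+\sigma(\sigma+1).
$$
At level $i$ the operator $\mathcal B$ equals $\Lambda_i$ on coexact forms and $c\Lambda_i$ on exact forms. Since $0<\sigma+1\le n/2$,
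$$
\frac1c=1-\frac2{\sigma+1}\le\frac1{1+\varepsilon}\qquad\text{and}\qquad\frac1{c\Lambda_i}\le\frac1{\Lambda_i+2\sigma}.
$$
The second inequality is equivalent to $\sigma(\sigma-1)\le\Lambda_i$. Thus $\Lambda\mathcal B^{-1}\le K$, and this gives (b) for $\sigma>1$.

If $\delta J=0$, then $u:=\Delta^{-1}J$ is coclosed, and polarization shows that $\mathcal B\tilde u=B$. Hence $(J,u)=(B,\mathcal B^{-1}B)$, which gives (a).

Finally, let $\sigma=1$ and $\delta u=0$. Then $\delta\tilde u=0$ and $\Gamma=0$, so $|du|_2^2=\Lambda(\tilde u,L\tilde u)$. This is (b). For $u=\Delta^{-1}J$ it follows that
$$
(J,u)=2(B,\tilde u)-\Lambda(\tilde u,L\tilde u)\le\Lambda^{-1}(B,KB).\qquad\square
$$

## Appendix B. A weighted spectral gap

The idea of cutting a function at a fixed height is borrowed from [7].

*Proof of Lemma 2.2.* If $t\ge1$, $p\ge1$ and $p\varepsilon\le2$, then $t^{\varepsilon/2}-1\le\frac{p\varepsilon}2(t-1)^{1/p}$. With $t=V^{n/2}$ we get $V=1+o_*(\varepsilon)$. Hölder's inequality gives $\|h\|_q^2\le\|V\|_{n/2}[h]^2$. Since $(h_{\rm lo},h_{\rm hi})=0$ and $h_{\rm lo}=O_*(\|h_{\rm lo}\|)$, (2.4) follows.

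Put $\mathcal E(f):=\|\nabla f\|^2/\Lambda$. From the eigenvalues of $L_0$ we see that $\mathcal E(f)\ge120\,\varepsilon\|f_{\rm hi}\|^2$ for every form $f\in H^1$.

Suppose first that $f=f_{\rm hi}$ and $\|f\|=1$. For a constant $t>0$ let
$$
\varphi:=(|f|-t)_+,\qquad g:=f\min\{1,t/|f|\}.
$$
Then $\mathcal E(f)\ge\mathcal E(g)+\mathcal E(\varphi)$ and $\|g_{\rm hi}\|\ge1-\|\varphi\|\ge0$. The set $\{\varphi>0\}$ has measure at most $t^{-2}$, so the integral of $V^{n/2}$ over it is at most $2t^{-2}$ for large $n$. By the inequalities of Hölder and Sobolev,
$$
\int V\varphi^2\le(2t^{-2})^{\varepsilon/2}(1+2\varepsilon)\big(\|\varphi\|^2+\mathcal E(\varphi)\big)\le(1-60\varepsilon)\big(\|\varphi\|^2+\mathcal E(\varphi)\big),
$$
provided $t$ is a sufficiently large absolute constant. Since $0\le|f|^2-\varphi^2\le2t|f|$, we have $\int(V-1)(|f|^2-\varphi^2)=o(\varepsilon)$. Therefore
$$
\begin{aligned}
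\int V|f|^2&=1-\|\varphi\|^2+\int V\varphi^2+o(\varepsilon)\\
&\le1+(1-60\varepsilon)\mathcal E(f)-60\varepsilon\big(\|\varphi\|^2+(1-\|\varphi\|)^2\big)+o(\varepsilon)\\
&\le(1-29\varepsilon)\big(1+\mathcal E(f)\big)\le(1-28\varepsilon)(f,Lf).
\end{aligned}
$$
In the last step we used $1+\mathcal E(f)=(f,Lf)+j/\Lambda\le(1+\varepsilon)(f,Lf)$.

For a general $f\in H^1$ we have $\|(V-1)f_{\rm lo}\|=o(\varepsilon)\|f_{\rm lo}\|$. Hence
$$
\int V|f|^2\le(1+o(\varepsilon))\|f_{\rm lo}\|^2+(1-24\varepsilon)(f_{\rm hi},Lf_{\rm hi}),
$$
uniformly in $f$. We insert this in $[h]^2\ge2(h,f)-\int V|f|^2$ and maximize over $f$. The result is
$$
(h_{\rm hi},Kh_{\rm hi})\le(1-24\varepsilon)\big([h]^2-\|h_{\rm lo}\|^2\big)+o(\varepsilon)\|h_{\rm lo}\|^2 .
$$
Together with (2.4) this gives
$$
[h]^2-(h,Kh)\ge\big(h_{\rm lo},(1-K)h_{\rm lo}\big)+24\varepsilon[h_{\rm hi}]^2-o(\varepsilon)[h]^2 .
$$
The operator $1-K$ vanishes on $h_0$. It is at least $\varepsilon/2$ on the eigenspaces containing $h_1$, and at least $\frac32\varepsilon-o(\varepsilon)$ on those containing $h_2$. This proves (2.5). $\square$
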